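\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\indthin}{thin_{ind}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}

\title{Thinness cannot be approximated within any function of the optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Thinness is a width parameter whose value is one exactly on interval graphs.
The standard algorithms for graphs of bounded thinness take as input a
representation with a bounded number of classes. Finding an optimal
representation is NP-hard, but these algorithms would be served equally well by
a representation with $f(k)$ classes for each $k$-thin graph, for any
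function~$f$.

In this work, we prove that no such representation can be found in polynomial
time, even for fixed $k$, unless $\mathrm{P}=\mathrm{NP}$. For every
$K\geq 22$, it is NP-hard to distinguish bipartite graphs of thinness at
most~22 from those of thinness greater than~$K$. Unless NP has quasi-polynomial
time algorithms, $K$ can be replaced by $(\log N)^{1/2-\varepsilon}$ on
$N$-vertex graphs. The same results hold for independent thinness. It follows
that large thinness has no efficiently verifiable obstructions, even approximate
ones, unless $\mathrm{NP}=\mathrm{coNP}$.

Finally, we show that the hardness persists when the graph is given with a
linear layout of bounded mim-width.
\end{abstract}

\noindent\textit{Keywords:} forbidden induced subgraphs, hardness of
approximation, independent thinness, mim-width, thinness

\section{Introduction}

An algorithm based on a width parameter usually has two parts. The first finds a
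decomposition of small width, and the second solves the problem along that
decomposition.

The first part does not have to be exact. To obtain polynomial time on every
class of bounded width, it suffices to find, for each fixed $k$, a decomposition
of width $f(k)$ whenever one of width $k$ exists. Clique-width illustrates the
difference: it is NP-hard to recognize graphs of clique-width at
most~92~\cite{Bal}, and yet approximate decompositions can be computed
efficiently~\cite{OS}.

Approximation plays a similar role in structural questions. The grid
theorem~\cite{RS} does not characterize the graphs of treewidth at most $k$, but
it gives a simple certificate that the treewidth exceeds $k$ whenever the
treewidth is large enough.

\subsection{Our focus}

We study both questions for \emph{thinness}, a parameter introduced by Mannino,
Oriolo, Ricci and Chandran~\cite{MORC}. Maximum weighted independent set,
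capacitated coloring with a fixed number of colors, and a wide family of list
matrix partition problems are polynomial-time solvable when the input includes a
representation with a bounded number of classes~\cite{BD,BMO,MORC}. Whether such
a representation can be computed is therefore a basic question about the
parameter.

We answer it in the negative. By Theorem~\ref{thm:main}, it is NP-hard to
distinguish thinness at most~22 from thinness greater than any prescribed
constant. Hence, under standard assumptions, thinness has neither an
approximation algorithm of the kind above (Corollary~\ref{cor:approx}) nor an
analogue of the grid theorem (Corollary~\ref{cor:obs}).

\subsection{Thinness and independent thinness}

An ordering $<$ and a partition of the vertices of a graph $G$ are
\emph{consistent} if, whenever $u<v<z$, the vertices $u,v$ are in the same
class, and $uz$ is an edge, $vz$ is an edge too. We call such a pair a
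\emph{representation} of $G$. The graph is \emph{$k$-thin} if it has a
representation with at most $k$ classes, and $\thin(G)$ is the least such $k$.
Requiring every class to be an independent set gives the \emph{independent
thinness} $\indthin(G)$, so $\thin(G)\leq\indthin(G)$.

\subsection{Algorithmic aspects of thinness}

For a given ordering, an optimal consistent partition can be computed in
polynomial time~\cite{BMO}. Bonomo and de Estrada~\cite{BD} proved that the
existence of a consistent ordering for a given partition is NP-complete, and
asked about computing and approximating the thinness. Bonomo-Braberman and
Brito~\cite{BB} characterized 2-thin graphs by intersection models and by
forbidden patterns. They listed as open the recognition of $k$-thin graphs for
fixed $k\geq2$ and of independent $k$-thin graphs for fixed $k\geq 3$.

Shitov~\cite{Shi} proved that computing the thinness is NP-hard. According
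to~\cite{RBB}, a recent manuscript generated by GPT-6 Astra Pro and prompted by
Shitov extends this to every fixed $k\geq2$; we do not use that result. It
excludes approximation ratios below $3/2$, but leaves room for, say, an
algorithm that finds $2k$ classes in time $N^{O(k)}$. Exact algorithms under
other parameterizations are given in~\cite{BBS}. Table~\ref{tab} summarizes the
situation.

\begin{table}[t]
\small\centering
\begin{tabularx}{\textwidth}{|X|l|l|}
\hline
\textbf{Question} & \textbf{Complexity} & \textbf{References}\\ \hline
Optimal partition for a given ordering & P & \cite{BMO}\\ \hline
Consistent ordering for a given partition & NP-complete & \cite{BD}\\ \hline
$\thin\leq k$, with $k$ in the input & NP-complete & \cite{Shi}\\ \hline
$\thin\leq k$, fixed $k\geq2$ & NP-complete & reported in \cite{RBB}\\ \hline
$\indthin\leq22$ versus $\thin>K$, fixed $K\geq22$ & NP-hard &
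Theorem~\ref{thm:main}\\ \hline
$\indthin\leq22$ versus $\thin>(\log N)^{1/2-\varepsilon}$ & quasi-NP-hard &
Corollary~\ref{cor:log}\\ \hline
\end{tabularx}
\caption{Exact and approximate computation of thinness.}\label{tab}
\end{table}

\subsection{Coverings with conflicts}

Our reduction goes through a problem of covering a line by intervals, called
tiles, some pairs of which are in conflict. Each tile contributes vertices that
can be placed late in the ordering at no cost. A gadget at each point of the
line forces some tile containing that point to have a vertex placed early, and
early vertices of conflicting tiles need different classes. The covering
instance is recursive. Conflicts accumulate over its levels in a negative
instance, while in a positive instance the same classes serve all the levels.

Several ideas come from earlier work. Lower bounds by pairs of vertices that
cannot share a class go back to the conflict graph of~\cite{BMO}. Nesting copies
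of a label cover instance in intervals of a line is in the spirit of the
scheduling reduction of Chuzhoy and Naor~\cite{CN}. Routing arbitrary
connections through three stacks is familiar from book embeddings of
subdivisions~\cite{DW}. Shitov~\cite{Shi} reduces from a problem with a
prescribed partition; we use a partially prescribed ordering instead.

\subsection{Other width parameters}

Mim-width and its linear version are NP-hard to compute even for fixed
values~\cite{BBD,DLN}. Bonnet~\cite{Bon} recently excluded polynomial-time
constant-factor approximations for these and many other width parameters. His
instances have unbounded width, whereas our positive instances have thinness at
most~22. Moreover, all our instances, positive or negative, have linear
mim-width at most~23 (Proposition~\ref{prop:mim}).

\subsection{Outline}

Section~\ref{sec:order} shows how to prescribe the order of some of the
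vertices. Section~\ref{sec:tiles} establishes a gap for the covering problem,
and Section~\ref{sec:graph} translates that problem into thinness. The main
theorem and its consequences are in Section~\ref{sec:main}.
Section~\ref{sec:width} deals with other width parameters.

\subsection{Basic definitions}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A \emph{final segment} of
a linearly ordered set is a possibly empty subset that is closed upwards. An
ordering and a partition are consistent exactly when, for each vertex $z$ and
class $C$, the neighbors of $z$ in $\{v\in C: v<z\}$ form a final segment of
this set. In particular, every representation has the following two properties.

\begin{itemize}
\item[(C1)] If $u<v$ are in the same class and $z\neq v$ is adjacent to $u$ but
not to $v$, then $z<v$.
\item[(C2)] If each of $u,v$ has a neighbor that is greater than both of them
and is not adjacent to the other one, then $u$ and $v$ are in different classes.
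\end{itemize}

We will also use the Erd\H{o}s--Szekeres theorem~\cite{ES}: a sequence of
$4K^2+1$ distinct elements of a linear order has a monotone subsequence of
length $2K+1$.

\section{Prescribing the order of a set of vertices}\label{sec:order}

At the cost of three classes, the order of a set of vertices can be prescribed
up to reversal.

\begin{lemma}\label{lem:order}
Let $H$ be a bipartite graph, $F$ a sequence of distinct vertices on one side of
$H$, and $K\geq1$. In time polynomial in $|V(H)|$ and $K$, one can construct a
bipartite graph $G$ with the following properties.
\begin{itemize}
\item[$(i)$] Suppose $H$ has a representation in which $F$ is increasing, with
$k$ independent classes, each contained in $F$ or disjoint from $F$. Then
$\indthin(G)\leq k+3$.
\item[$(ii)$] If $\thin(G)\leq K$, then $H$ has a representation with at most
$K$ classes in which $F$ is increasing or decreasing.
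\end{itemize}
\end{lemma}

\begin{proof}
Take $8K+2$ disjoint copies of $H$. Concatenate the copies of $F$, and insert
three new vertices before each term. This gives a sequence $x_1,x_2,\dots$ in
which the old vertices have the indices divisible by~4. For $i<j$, add the edge
$x_ix_j$ if $j-i\equiv3\pmod 4$. These edges join indices of different parity,
so the resulting graph $G$ is bipartite and each copy of $H$ is induced.

$(i)$ Place the copies one after another, each with the given ordering, and
merge corresponding classes. Insert each triple of new vertices, in order,
immediately before the next old term of the sequence. Divide the new vertices
into three classes according to their index modulo~4. The added edges join $x_j$
to all the smaller terms with index congruent to $j+1$, and to no other smaller
vertex. Those terms are all the smaller vertices of certain classes. So we have
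a representation with $k+3$ independent classes.

$(ii)$ Consider a representation of $G$ with at most $K$ classes. Call an
interior index $i$ a \emph{valley} if $x_i$ is smaller than both $x_{i-1}$ and
$x_{i+1}$, and a \emph{peak} if it is greater than both.

Let $i<j$ be valleys with $i\equiv j\pmod4$. The vertex $x_{j-1}$ is adjacent to
$x_i$ but not to $x_j$, and is greater than $x_j$. The vertex $x_{i+1}$ is
adjacent to $x_j$ but not to $x_i$, and is greater than $x_i$. By (C1), $x_i$
and $x_j$ are in different classes, whichever of them is smaller.

Hence there are at most $4K$ valleys, and at most $4K+1$ peaks. The range of
indices of some copy of $F$ contains neither a valley nor a peak, so this copy
is monotone. Restrict the representation to the corresponding copy of $H$.
\end{proof}

\section{Covering a line with tiles}\label{sec:tiles}

\subsection{Formal definitions of tile system, conflict, and tiling}

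A \emph{tile system} consists of a set $[n]$ of \emph{sites} and a finite set
$\TT$ of \emph{tiles}, linearly ordered by $\prec$. Each tile $T$ has:
\begin{itemize}
\item a \emph{support} $I(T)$, which is a nonempty interval of sites, with
$e(T)=\max I(T)$;
\item a \emph{type} in $\{0,1,2,3\}$;
\item if its type is 0, a \emph{value} $\theta(T)$ in a fixed linearly ordered
set;
\item if its type is positive, a \emph{target}, which is a nonempty interval of
sites $[a(T),b(T)]$ with $b(T)<\min I(T)$.
\end{itemize}
We require that every site lie in some support, that $T'\prec T$ imply
$e(T')\leq e(T)$, and that the following nesting condition hold.
\begin{itemize}
\item[(N)] If $T'\prec T$ have the same positive type,
$\gamma\in\{a(T)-1,\,b(T)\}$, and $e(T')>\gamma$, then $a(T')>\gamma$.
\end{itemize}

Two tiles $T'\prec T$ are in \emph{conflict} if both have type 0 and
$\theta(T')>\theta(T)$, or if they have the same positive type and $e(T')$ lies
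in the target of $T$. A \emph{cover} is a set of tiles whose supports have union
$[n]$. A \emph{tiling} is a cover whose supports are pairwise disjoint.

\subsection{Definition and properties of the system $\TT(\varphi,K)$}

We start from the standard hardness of label cover, which follows from the PCP
theorem and the parallel repetition theorem.

\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:lc}
Given a 3-CNF formula $\varphi$ of size $\nu\geq2$ and an integer $\ell\geq1$,
one can construct in time $\nu^{O(\ell)}$ a nonempty bipartite multigraph
$(U,V,E)$ without isolated vertices, an integer $L\leq 2^{O(\ell)}$, and maps
$\pi_\eta:[L]\to[L]$ for $\eta\in E$, with the following property. Say that
$\lambda:U\cup V\to[L]$ satisfies the edge $\eta=uv$, where $u\in U$, if
$\pi_\eta(\lambda(u))=\lambda(v)$. If $\varphi$ is satisfiable, some $\lambda$
satisfies every edge. Otherwise, every $\lambda$ satisfies fewer than
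$2^{-\ell}|E|$ edges.
\end{theorem}

Fix $\varphi$ and $K\geq1$. Put $h=3K+1$, apply the theorem with $\ell=h+K$, and
identify $V$ with $[|V|]$. If $\varphi$ is unsatisfiable, the following holds.
\begin{itemize}
\item[$(*)$] For every $\lambda:U\to[L]$ there is $v\in V$ such that
$\pi_\eta(\lambda(u))$ takes more than $K2^h$ values as $\eta=uv$ ranges over
the edges at $v$.
\end{itemize}
Otherwise, giving each $v$ its most frequent value would satisfy at least
$|E|/(K2^h)\geq2^{-\ell}|E|$ edges.

\paragraph{Steps.}
A \emph{token} is a pair $(\eta,\alpha)$ with $\eta=uv\in E$ and $\alpha\in[L]$.
Its \emph{group} is $(u,\alpha)$, its \emph{head} is $v$, and its \emph{image}
is $\pi_\eta(\alpha)$. We process the tokens using three stacks, numbered
$1,2,3$. A \emph{move} pops a token from one stack and pushes it onto a
different one. There are three phases.
\begin{enumerate}
\item Push all the tokens onto stack 1, by increasing head and, for equal heads,
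by nonincreasing image. These are the \emph{input steps}.
\item Transfer them to stack 3 in lexicographic order of their groups. To
transfer the next token, first move the tokens above it to the other one of
stacks 1 and 2.
\item Move all the tokens from stack 3 to stack 1.
\end{enumerate}
Number the input steps and moves $1,\dots,m$ in order of execution. The number
$m$ is at most quadratic in the number of tokens. For an input step $i$, let
$v_i$ and $\beta_i$ be the head and image of its token. For a move $i$, let
$v_i=|V|+1$. In the third phase, the tokens of a group are moved consecutively,
and so are the groups with the same vertex $u$.

\paragraph{Blocks.}
A \emph{block} of height 0 is a single site. A block $B$ of positive height
consists of $m$ consecutive blocks $B_1,\dots,B_m$ of height one less, called
its \emph{children}, followed by one site $p_u$ for each $u\in U$. These last
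sites appear in the reverse of the order in which the third phase treats the
vertices of $U$. The set $[n]$ is a block of height $h$, called the \emph{root}.

Each block has a set of \emph{addresses}, which are sequences of integers. The
only address of the root is the empty sequence. For each address $\omega$ of
$B$, the child $B_i$ has the two addresses $\omega\cdot(v_i,0,i)$ and
$\omega\cdot(v_i,L+1,i)$, where the dot denotes concatenation. Thus a block has
at most $2^h$ addresses. Values of tiles will also be sequences of integers,
compared lexicographically.

\paragraph{Tiles.}
A block of height 0 \emph{owns}, for each of its addresses $\omega$, a tile of
type 0 and value $\omega$ supported on its site. A block $B$ of positive height
owns the following tiles.
\begin{itemize}
\item For each input step $i$ and each address $\omega$ of $B$, a tile of type 0
with support $B_i$ and value $\omega\cdot(v_i,\beta_i,i)$.
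\item For each move $i$, which pops from stack $\sigma$ a token pushed at step
$i'$, a tile of type $\sigma$ with support $B_i$ and target $B_{i'}$.
\item For each group $(u,\alpha)$, a tile of type 1 with support $\{p_u\}$. Its
target is the union of the children $B_i$ such that step $i$ of the third phase
moves a token of that group.
\end{itemize}
Order all the tiles by nondecreasing $e(T)$, breaking ties so that tiles of
positive type appear by nonincreasing $a(T)$. Call the result $\TT(\varphi,K)$.
Since no step pops from the stack onto which it pushes, we have:
\begin{itemize}
\item[$(**)$] If $B$ owns $T$ and $B_i$ is contained in the target of $T$, then
no tile owned by $B$ with support $B_i$ has the same type as $T$.
\end{itemize}

\begin{lemma}\label{lem:system}
$\TT(\varphi,K)$ is a tile system, and it can be constructed in time
$\nu^{O(K^2)}$.
\end{lemma}

\begin{proof}
The time bound follows from $n\leq(m+|U|)^h$ and $m,|U|\leq\nu^{O(K)}$. Only (N)
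needs an argument. Let $T'\prec T$ and $\gamma$ be as in its hypothesis, and let
$B'$ and $B$ own $T'$ and $T$, respectively.

\noindent\textbf{Case 1:} $B'=B$. Regard the tile of a group as popping that
group from stack 1 after the third phase. Then $\prec$ lists the tiles of
positive type owned by $B$ in the order of their pops. Since $e(T')\geq a(T)$,
property $(**)$ shows that the pop of $T'$ occurs after all the tokens of $T$
have been pushed. It also occurs before they are popped, and on the same stack.
So the tokens of $T'$ were pushed after those of $T$, and
$a(T')>b(T)\geq\gamma$.

\noindent\textbf{Case 2:} $B'$ is disjoint from $B$ or is a proper descendant of
$B$. The gap between $\gamma$ and $\gamma+1$ is a boundary of a child of $B$, so
$B'$ lies on one side of it. Both $a(T')$ and $e(T')$ belong to $B'$, and hence
$a(T')>\gamma$.

\noindent\textbf{Case 3:} $B'$ is a proper ancestor of $B$. From
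$a(T)\leq e(T')\leq e(T)$ we get $e(T')\in B$, so the support of $T'$ contains
$B$. Then $e(T')=e(T)$ and $a(T')<a(T)$, which contradicts $T'\prec T$.
\end{proof}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\TT(\varphi,K)$ has a tiling without
conflicts.
\end{lemma}

\begin{proof}
Let $\lambda$ satisfy every edge. We show by induction on the height that, for
every block $B$ and address $\omega$ of $B$, the block can be tiled without
conflicts by tiles owned by $B$ and its descendants, in such a way that all the
values used begin with $\omega$. This is clear for height 0.

For positive height, \emph{select} the input steps $i$ with
$\beta_i=\lambda(v_i)$, and all moves of tokens in the groups $(u,\lambda(u))$.
Take the tile of each group $(u,\lambda(u))$ and the tile of each selected step,
using the address $\omega$ for input steps. Tile each remaining child $B_i$ by
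induction. Use the address $\omega\cdot(v_i,L+1,i)$ if $i$ is an input step with
$\beta_i<\lambda(v_i)$, and the address $\omega\cdot(v_i,0,i)$ otherwise.

All the values used in a given child $B_i$ have the same triple following
$\omega$. For a fixed head $v$, the middle entries of these triples are first 0,
then $\lambda(v)$, and then $L+1$. Thus the triples increase with $i$, and there
is no conflict of type 0.

Since $\lambda$ satisfies every edge, the input step of each token in a group
$(u,\lambda(u))$ is selected. So the target of a chosen tile owned by $B$
consists of children of selected steps. By $(**)$, each of these is covered by a
single tile of another type. Every other target lies inside a child that was
tiled by induction. Hence there is no conflict of positive type either.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then every cover of $\TT(\varphi,K)$ contains
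$K+1$ tiles that are pairwise in conflict.
\end{lemma}

\begin{proof}
Suppose the cover $\CC$ is a counterexample. Call a block \emph{open} if it is
not contained in the support of any tile of $\CC$ owned by one of its proper
ancestors. The root is open. We claim that every open block $B$ of positive
height owns a tile of $\CC$ whose target contains an open child of $B$.

Suppose not. As $B$ is open, each of its sites $p_u$ is covered in $\CC$ by the
tile of some group $(u,\lambda(u))$. No child in the target of this tile is
open, so the tiles of the corresponding moves belong to $\CC$. The same
reasoning applies to the targets of those tiles. Following each token of the
group back through its moves, we find that $\CC$ contains a tile of its input
step.

By $(*)$, more than $K2^h$ of these input steps have a common head and distinct
images. For $K+1$ of them, the tiles in $\CC$ use the same address of $B$. Their
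images decrease from left to right, and therefore so do their values. These
tiles are pairwise in conflict, a contradiction. This proves the claim.

Starting at the root and applying the claim $h$ times, we obtain tiles
$T_1,\dots,T_h\in\CC$ of positive type such that the target of $T_i$ contains
the support of $T_j$ whenever $i<j$. Since $h=3K+1$, some $K+1$ of them have the
same type. They are pairwise in conflict, a contradiction.
\end{proof}

\section{Tile systems as thin graphs}\label{sec:graph}

Throughout this section, we fix a tile system $\TT$ on $[n]$ and an integer
$K\geq1$.

\subsection{Definition of the graph $H$ and the sequence $F$}

For a tile $T$ of positive type, let $Y(T)$ (resp.\ $Z(T)$) be the set of tiles
$T'\prec T$ of the same type with $e(T')>b(T)$ (resp.\ $e(T')\geq a(T)$). The
tiles $T'\prec T$ in conflict with $T$ are then those of $Z(T)\setminus Y(T)$.
For $T$ of type 0, let $Y(T)=Z(T)$ be the set of all tiles $T'\prec T$ of
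type~0. Put
\[
q=2|\TT|,\qquad D=qK+1,\qquad M=(4K^2+1)D+K.
\]

A \emph{cell} is a tuple $c=(p,i,j,l)\in[n]\times[q]\times[M]\times[M]$. It
belongs to the site $p$, the \emph{column} $(p,i)$, and the \emph{segment}
$(p,i,j)$. We order cells lexicographically, except that the coordinate $j$ is
compared in reverse when $i$ is odd. This order is also denoted by $\prec$. The
expressions $i\pm1$ are taken modulo $q$. Since $q$ is even, cyclically
consecutive columns order their segments in opposite ways.

For each site $p$, assign to each column $(p,i)$ a tile whose support contains
$p$, using every such tile at least once. Let $T(c)$ be the tile assigned to the
column of $c$; we say that $c$ is a cell of $T(c)$.

The graph $H$ has vertices $s_c,t_c,r_c,w_c$ for each cell $c$, vertices
$f_{p,j}$ for $p\in[n]$ and $j\in[M]$, vertices $y_T,z_T$ for each tile $T$, and
vertices $o_j,g_j,g'_j$ for $j\in[M]$. Its edges are exactly the following:
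\begin{itemize}
\item[(E1)] $s_ct_d$, if $c$ and $d$ are in the same segment;
\item[(E2)] $s_{p,i,j,l}\,t_{p,i-1,j',l'}$, if $(p,i-1,j,l)\prec(p,i-1,j',l')$;
\item[(E3)] $f_{p,j}\,s_{p,q,j',l}$, if $j<j'$;
\item[(E4)] $r_cs_d$, if $c\prec d$ and the site of $d$ lies in $I(T(c))$;
\item[(E5)] $w_cr_d$, if $T(c)\in Y(T(d))$, or if $T(c)=T(d)$ and $c\prec d$;
\item[(E6)] $w_cz_T$, if $T(c)\in Z(T)$;
\item[(E7)] $w_cy_T$, if $T$ has positive type and $T(c)\in Y(T)\cup\{T\}$, or
if $T$ and $T(c)$ have type 0 and $\theta(T(c))\leq\theta(T)$;
\item[(E8)] $o_ig_j$ if $i<j$, and $o_ig'_j$ if $i>j$.
\end{itemize}
The graph is bipartite, with the vertices $s,w,o$ on one side.

The sequence $F$ lies on the other side. For $p=1,\dots,n$, list
$f_{p,1},\dots,f_{p,M}$. Follow these, for each tile $T$ with $e(T)=p$ in
increasing order, by $z_T$ and, if $T$ has positive type, by $y_T$. After the
last site, list the vertices $y_T$ of type 0 by nondecreasing value. End with
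$g_1,\dots,g_M,g'_M,\dots,g'_1$.

\subsection{From a representation to a cover}

The only purpose of the edges (E8) is to exclude the reversal allowed by
Lemma~\ref{lem:order}.

\begin{lemma}\label{lem:reverse}
$F$ is not decreasing in any representation of $H$ with at most $K$ classes.
\end{lemma}

\begin{proof}
Suppose it is. There is a set $J\subseteq[M]$ of size $2K+1$ on which
$j\mapsto o_j$ is monotone. Assume that it is increasing. If $i<j$ are in $J$
and $o_i,o_j$ share a class, then $g_j<o_j$ by (C1). So $g_j<o_j$ for all but at
most $K$ indices $j\in J$. If $i>j$ and $g_i,g_j$ share a class, then $g_i<g_j$,
and (C1) gives $o_j<g_j$. So this also holds for all but at most $K$ indices, a
contradiction. If $j\mapsto o_j$ is decreasing on $J$, the same argument applies
with $g'$ in place of $g$ and the order of the indices reversed.
\end{proof}

The next lemma is the main step of this section. If no vertex $w_c$ of a site is
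placed early, then each column of the site has to wait for the previous one. All
the columns must then advance together, which is incompatible with their
alternating directions.

\begin{lemma}\label{lem:site}
In a representation of $H$ with at most $K$ classes and with $F$ increasing,
every site $p$ has a cell $c$ such that $w_c<f_{p,M}$.
\end{lemma}

\begin{proof}
Suppose this fails for $p$. We omit $p$ from the subscripts. Let $X$ be the set
of vertices smaller than $f_M$, so that no $w_c$ of this site is in $X$.

\medskip\noindent\textbf{Claim 1.} \emph{Among any $2K+1$ cells $c$ of one
column with $s_c\in X$, there are two, $c\prec d$, such that $s_c<s_d$ and these
vertices share a class.}

Call a cell $c$ \emph{exceptional} if $r_c<s_c$ and $s_c\in X$. Suppose that
$c\prec d$ are exceptional cells of the column and that $r_c,r_d$ share a class.
If $r_c<r_d$, then (C1) and (E4) give $s_d<r_d$. If $r_d<r_c$, then (C1) and
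(E5) give $w_c<r_c$, so $w_c\in X$. Both conclusions are false, so the column
has at most $K$ exceptional cells.

Among the given cells there are thus two, $c\prec d$, that are not exceptional
and for which $s_c,s_d$ share a class. The vertex $r_c$ is adjacent to $s_d$ but
not to $s_c$. If $s_d<s_c$, then $r_c<s_c$ by (C1), and $c$ would be
exceptional. This proves the claim.

\medskip
For an initial segment $P\subseteq X$ of the vertex ordering, let
\[
C_i(P)=\{j\in[M] : s_{i,j,l}\in P\text{ for every }l\in[M]\}.
\]

\noindent\textbf{Claim 2.} \emph{$|C_i(P)\setminus C_{i-1}(P)|\leq K$ for every
$i\in[q]$.}

Let $j$ be in this difference. By Claim 1, there are $l<l'$ such that
$s_{i,j,l}<s_{i,j,l'}$ and these vertices share a class. By (E2), $t_{i-1,j,l'}$
is adjacent to the first of them and not to the second, so it lies in $P$ by
(C1). Since $j\notin C_{i-1}(P)$, it has a neighbor $s_{i-1,j,l''}$ outside $P$.
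That neighbor is not adjacent to any $t$-vertex in another segment of column
$i-1$. By (C2), the $t$-vertices obtained for different $j$ lie in different
classes. This proves the claim.

\medskip
Applying Claim 2 for $i=q$, and then for $i=q-1,\dots,1$, we get
\begin{equation}\label{eq:close}
|C_q(P)\setminus C_{q-1}(P)|\leq K,\qquad
|C_{q-1}(P)\setminus C_q(P)|\leq(q-1)K.
\end{equation}
If $j<j'$ and $f_j,f_{j'}$ share a class, then (C1) and (E3) give
$s_{q,j',l}<f_{j'}$ for every $l$. Hence $|C_q(X)|\geq M-K=(4K^2+1)D$. Adding a
vertex to $P$ adds at most one element to $C_q(P)$. So there are initial
segments
\[
\emptyset=P_0\subset P_1\subset\dots\subset P_{4K^2+1}\subseteq X
\quad\text{with}\quad |C_q(P_k)|=kD.
\]

Fix $k\geq1$ and consider the $D=qK+1$ elements of
$C_q(P_k)\setminus C_q(P_{k-1})$. By \eqref{eq:close}, at most $K$ of them are
outside $C_{q-1}(P_k)$, and at most $(q-1)K$ are in $C_{q-1}(P_{k-1})$. Let
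$j_k$ be one of the others. For both $i=q-1$ and $i=q$, the greatest $s$-vertex
of the segment $(i,j_k)$ lies in $P_k\setminus P_{k-1}$.

The numbers $j_k$ are distinct, so they have a monotone subsequence of length
$2K+1$. In one of the columns $q-1$ and $q$, the corresponding segments are
decreasing for $\prec$, while their greatest $s$-vertices are increasing
for~$<$. This contradicts Claim 1.
\end{proof}

\begin{lemma}\label{lem:sound}
If $H$ has a representation with at most $K$ classes in which $F$ is increasing
or decreasing, then $\TT$ has a cover with no $K+1$ tiles pairwise in conflict.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reverse}, $F$ is increasing. Let $\CC$ be the set of tiles $T$
having a cell $c$ with $w_c<f_{e(T),M}$, and choose one such vertex $w(T)$ for
each $T\in\CC$. By Lemma~\ref{lem:site}, $\CC$ is a cover.

Let $T'\prec T$ be tiles of $\CC$ in conflict. Both $w(T')$ and $w(T)$ are
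smaller than $f_{e(T),M}$, and hence smaller than $y_T$ and $z_T$. By (E6),
$z_T$ is adjacent to $w(T')$ but not to $w(T)$. By (E7), $y_T$ is adjacent to
$w(T)$ but not to $w(T')$. So $w(T)$ and $w(T')$ are in different classes by
(C2), and the statement follows.
\end{proof}

\subsection{From a tiling to a representation}

\begin{lemma}\label{lem:complete}
If $\TT$ has a tiling without conflicts, then $H$ has a representation in which
$F$ is increasing, with at most 19 independent classes, each contained in $F$ or
disjoint from $F$.
\end{lemma}

\begin{proof}
Call the tiles of the tiling \emph{active}. The vertices $r_c$ and $w_c$ inherit
the type of $T(c)$, and are active if $T(c)$ is. Let $R(T)$ and $W(T)$ be the
sets of $r$-vertices and $w$-vertices of the cells of $T$. For each site $p$,
choose a column $(p,i_p)$ whose tile is active.

\paragraph{The ordering.}
We place the vertices in stages $0,1,\dots,n+1$. Active sets $R(T)$ and $W(T)$
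are always listed in decreasing order of cells. When several sets $W(T)$ are
placed together, they are listed in decreasing order of tiles.

In stage 0, place the sets $W(T)$ of the active tiles of type 0. In stage
$p\in[n]$, place the following, in this order.
\begin{enumerate}
\item The sets $W(T)$ of the active tiles of positive type with $a(T)=p$.
\item The set $R(T)$ of the active tile with $\min I(T)=p$, if there is one.
\item The $s$-vertices and $t$-vertices of site $p$. Take the columns in the
order $i_p,\dots,q,1,\dots,i_p-1$, and the segments of each column in increasing
order for $\prec$. In each segment, place first the $s$-vertices and then the
$t$-vertices. Both are listed by increasing $l$, except that the $s$-vertices in
column $i_p$ are listed by decreasing $l$.
\item The vertices $f_{p,1},\dots,f_{p,M}$.
\item For each tile $T$ with $e(T)=p$, in increasing order: first $z_T$; next,
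if $T$ is inactive, the pairs $r_c,w_c$ for the cells $c$ of $T$ in increasing
order, omitting $w_c$ if $T$ has type 0; and then $y_T$, if $T$ has positive
type.
\end{enumerate}
In stage $n+1$, place the vertices $y_T$ of type 0 as in $F$, then the inactive
$w$-vertices of type 0, then the vertices $g_j,g'_j$ as in $F$, and finally the
vertices $o_j$. The sequence $F$ is increasing in this ordering.

\paragraph{The classes.}
We now list the classes. For each one, we check that every vertex is adjacent to
a final segment of the part of the class placed before it.

\medskip\noindent\textbf{The $s$-vertices (3 classes).} Divide them according to
whether $i<i_p$, $i=i_p$, or $i>i_p$. Their later neighbors are inactive
$r$-vertices, $f$-vertices, and $t$-vertices.

An inactive $r_c$ is adjacent to an earlier $s_d$ exactly when $c\prec d$. Each
of the three classes is in increasing order of cells, except within the columns
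$(p,i_p)$, and $c$ belongs to none of those columns. So we get final segments.
The vertex $f_{p,j}$ is adjacent to a final segment of column $(p,q)$, which at
that moment is the last column of its class.

The vertex $t_{p,i,j,l}$ is adjacent to the $s$-vertices of its own segment,
which are the last ones placed. Its neighbors in column $i+1$ are earlier only
when $i+1=i_p$. In that case, this column is the last one of a different class.
Its $s$-vertices are listed in the exact reverse of the order that $\prec$ gives
to the pairs $(j,l)$ in column $i$. Hence (E2) gives a final segment.

\medskip\noindent\textbf{The $t$-vertices (2 classes).} Divide them by the
parity of $i$. Their later neighbors are vertices $s_{p,i,j,l}$ with
$i\neq i_p$. By (E2), such a vertex is adjacent to a final segment of column
$i-1$, the last column of that parity placed so far.

\medskip\noindent\textbf{The active $r$-vertices (2 classes).} Separate type 0
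from the positive types. The sets $R(T)$ appear in increasing order of tiles.
Their later neighbors are $s$-vertices and inactive $w$-vertices.

The active neighbors of $s_d$ are the $r_c\in R(T)$ with $c\prec d$, where $T$
is the active tile containing the site of $d$. They form a final segment of the
last active set $R(T)$ placed.

Let $w_c$ be inactive, with tile $T'$. For each active $T$, it is adjacent to
all of $R(T)$ if $T'\in Y(T)$, and to none of it otherwise. If $T'$ has type 0,
this selects the active tiles $T\succ T'$ of type 0, a final segment. If $T'$
has positive type, $T'\in Y(T)$, and $R(T)$ is placed before $w_c$, then
$\min I(T)\leq e(T')\leq e(T)$. So $R(T)$ is the last active set of $r$-vertices
placed.

\medskip\noindent\textbf{The active $w$-vertices of type 0 (1 class).} They
appear in decreasing lexicographic order of $(T(c),c)$. As there are no
conflicts, their values are nonincreasing. Each of (E5), (E6), and (E7) thus
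selects a final segment.

\medskip\noindent\textbf{The active $w$-vertices of positive type (3 classes).}
Divide them by type. Fix any tile $T$ of positive type. The vertices $y_T$,
$z_T$ and those of $R(T)$ are placed by the end of stage $e(T)$. So we only need
to consider the active tiles $T'$ of the same type with $a(T')\leq e(T)$. For
$\gamma\in\{a(T)-1,b(T)\}$, these are of three kinds:
\begin{itemize}
\item $T'\prec T$ and $e(T')>\gamma$. Then $a(T')>\gamma$ by (N), and in
particular $a(T')\geq a(T)$.
\item $T'\prec T$ and $e(T')\leq\gamma$. Then $a(T')\leq\gamma$.
\item $T'\succeq T$. Then $a(T')\leq a(T)$, by (N) with the two tiles exchanged
if $T'\neq T$.
\end{itemize}
The sets $W(T')$ are placed by increasing $a(T')$, with ties in decreasing order
of tiles. So the tiles of the first kind come last. In other words, both $Z(T)$
and $Y(T)$ select final segments. This settles $z_T$, and also $y_T$ and $R(T)$
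when $T$ is inactive.

Suppose $T$ is active. As there are no conflicts, $Y(T)$ and $Z(T)$ contain the
same active tiles. Taking $\gamma=a(T)-1$ above, we see that $W(T)$ comes
immediately before the sets of those tiles. The vertex $y_T$ is adjacent to all
of $W(T)$, and each vertex of $R(T)$ is adjacent to a final segment of $W(T)$.
So we again get final segments.

\medskip\noindent\textbf{The inactive $w$-vertices of positive type (3
classes).} Divide them by type. They appear in increasing order of $(T(c),c)$.
Let $T$ have the same type as $w_c$. If $w_c$ is placed before $z_T$, they are
adjacent exactly when $e(T(c))\geq a(T)$. If $w_c$ is placed before a vertex of
$R(T)\cup\{y_T\}$, they are adjacent exactly when $e(T(c))>b(T)$. Both
conditions select final segments.

\medskip\noindent\textbf{Three more classes.} The first consists of the inactive
$r$-vertices of type 0. The second consists of the $z_T$ of type 0 and the
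$g_j$. The third consists of the $y_T$ of type 0 and the $g'_j$. Their later
neighbors are the inactive $w$-vertices of type 0 and the $o_j$. The vertices
$r_d$, $z_T$, and $y_T$ are sorted by $(T(d),d)$, by $T$, and by $\theta(T)$,
respectively. So (E5)--(E7) give final segments for the $w$-vertices, which are
placed before every $g_j$ and $g'_j$. Likewise, (E8) gives final segments for
the $o_j$.

\medskip\noindent\textbf{The remaining vertices (2 classes).} One class consists
of the $f$-vertices and the $y_T,z_T$ of positive type. The other consists of
the inactive $r$-vertices of positive type, the inactive $w$-vertices of type 0,
and the $o_j$. None of these vertices has a later neighbor.

\medskip
There are $3+2+2+1+3+3+3+2=19$ classes, each contained in $F$ or disjoint from
it. The last two are independent because their vertices have no later neighbors.
Each of the others lies on one side of $H$.
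\end{proof}

\section{Inapproximability of thinness}\label{sec:main}

\begin{theorem}\label{thm:main}
Given a 3-CNF formula $\varphi$ of size $\nu\geq2$ and an integer $K\geq22$, one
can construct in time $\nu^{O(K^2)}$ a bipartite graph $G$ such that:
\begin{itemize}
\item[$(i)$] if $\varphi$ is satisfiable, then $\thin(G)\leq\indthin(G)\leq22$;
\item[$(ii)$] if $\varphi$ is unsatisfiable, then $\indthin(G)\geq\thin(G)>K$.
\end{itemize}
In particular, for every fixed $K\geq22$ it is NP-hard to distinguish the two
cases.
\end{theorem}

\begin{proof}
Construct $\TT(\varphi,K)$, then $H$ and $F$ as in Section~\ref{sec:graph}, and
then $G$ by Lemma~\ref{lem:order}. The last two constructions take time
polynomial in $n$, $|\TT|$, and $K$. So the time bound follows from
Lemma~\ref{lem:system}.

If $\varphi$ is satisfiable, then Lemmas~\ref{lem:yes}, \ref{lem:complete},
and~\ref{lem:order}$(i)$ give $\indthin(G)\leq19+3$. If $\thin(G)\leq K$, then
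Lemmas~\ref{lem:order}$(ii)$ and~\ref{lem:sound} give a cover with no $K+1$
tiles pairwise in conflict. By Lemma~\ref{lem:no}, $\varphi$ is satisfiable.
\end{proof}

\begin{corollary}\label{cor:approx}
Unless $\mathrm{P}=\mathrm{NP}$, there are no functions $f,g$ and no algorithm
that finds, for every $k$-thin graph on $N$ vertices, a representation with at
most $f(k)$ classes in time $g(k)N^{g(k)}$. This holds even for bipartite graphs
of independent thinness at most $k=22$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with an integer $K\geq\max\{22,f(22)\}$, and run
the algorithm on $G$ for the time allowed when $k=22$. The formula is
satisfiable exactly when the output is a representation with at most $K$
classes, and this can be checked in polynomial time.
\end{proof}

The gap can also grow with the size of the graph.

\begin{corollary}\label{cor:log}
Let $0<\varepsilon<1/2$. Unless every problem in NP can be solved in
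quasi-polynomial time, no quasi-polynomial time algorithm distinguishes
$N$-vertex bipartite graphs with $\indthin(G)\leq22$ from those with
$\thin(G)>(\log N)^{1/2-\varepsilon}$, for all sufficiently large $N$.
\end{corollary}

\begin{proof}
Take $K=\lceil(\log\nu)^{1/\varepsilon}\rceil$. The construction takes
quasi-polynomial time, and $\log N=O(K^2\log\nu)=O(K^{2+\varepsilon})$. Since
$(2+\varepsilon)(1/2-\varepsilon)<1$, we have $(\log N)^{1/2-\varepsilon}<K$ for
large $\nu$.
\end{proof}

Characterizations of $k$-thin graphs by forbidden induced subgraphs, as well as
sufficient conditions of this form, were asked for in~\cite{BD}. The next
corollary limits even approximate characterizations.

\begin{corollary}\label{cor:obs}
Let $\mathcal{O}$ be a family of graphs of thinness greater than 22. Suppose
that, for some constant $K$, every bipartite graph of thinness greater than $K$
has an induced subgraph in $\mathcal{O}$. If membership in $\mathcal{O}$ is in
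NP, then $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}

\begin{proof}
We may assume $K\geq22$. Thinness does not increase when passing to an induced
subgraph. So $\varphi$ is unsatisfiable if and only if the graph of
Theorem~\ref{thm:main} has an induced subgraph in $\mathcal{O}$. This puts
unsatisfiability in NP.
\end{proof}

We have not tried to minimize the constant 22. Our results leave open whether a
representation with a bounded number of classes can be found in polynomial time
for 2-thin graphs. They also leave open the approximability of proper thinness,
where the reverse ordering must be consistent as well.

\section{Thinness and other width parameters}\label{sec:width}

Clique-width is approximated in~\cite{OS} through rank-width, a parameter that
is bounded on the same graph classes. Thinness has no tractable substitute of
this kind.

\begin{corollary}
Let $\rho$ be an integer-valued graph parameter that is bounded on exactly the
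same graph classes as thinness. Then deciding whether $\rho(G)\leq k$ is NP-hard
for every sufficiently large fixed~$k$.
\end{corollary}

\begin{proof}
Let $k$ be any upper bound for $\rho$ on 22-thin graphs. Let $K\geq22$ be an
upper bound for the thinness of graphs with $\rho\leq k$, and apply
Theorem~\ref{thm:main}.
\end{proof}

The \emph{mim-width} of a vertex ordering is the maximum, over its initial
segments $P$, of the size of a largest induced matching in the bipartite graph
formed by the edges leaving $P$. The \emph{linear mim-width} of a graph is the
minimum of this quantity over all orderings. It is at most the
thinness~\cite{BD}, since by (C2) the endpoints in $P$ of such a matching lie in
different classes. We finish by showing that an ordering of small mim-width does
not help to approximate the thinness.

\begin{proposition}\label{prop:mim}
The algorithm of Theorem~\ref{thm:main} can also output an ordering of $G$ of
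mim-width at most 23, whether or not $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Let $H^-$ and $G^-$ be obtained from $H$ and $G$ by deleting the edges (E2) with
$i=1$, in every copy. Use the ordering and classes of Lemma~\ref{lem:complete}
with no active tiles and with $i_p=1$ for every $p$, but list all the
$s$-vertices by increasing $l$. Each class of $s$-vertices is now in increasing
order of cells, and the only edges that needed the reversal in column $i_p$ have
been deleted. The other checks are unchanged, so this is a representation of
$H^-$. The proof of Lemma~\ref{lem:order}$(i)$ turns it into a representation of
$G^-$ with at most 22 classes.

Consider an induced matching across a cut of this ordering in $G$. By (C2), at
most 22 of its edges belong to $G^-$. The deleted edges that cross the cut all
belong to one site of one copy of $H$. They go from $s$-vertices of column 1 to
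later $t$-vertices of column $q$. By (E2), the neighborhoods between these two
sets are nested, so the matching contains at most one deleted edge.
\end{proof}

\end{document}
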